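\documentclass{amsart}

\title{Internal characters as ordinary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\unitobj}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\SLF}{\mathsf{SLF}}
\newcommand{\ch}{\mathsf{ch}}

\begin{document}

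\begin{abstract}
  Let $\C$ be a pivotal finite tensor category over an algebraically closed
  field $k$. Shimizu proved that the internal character map
  $\ch: \Gr_k(\C) \to \CF(\C)$ is an injective homomorphism of $k$-algebras and
  that, for unimodular $\C$, it is bijective exactly when $\C$ is semisimple.
  We give a short elementary proof of both statements. Viewing $\C$ as the
  category of modules over a finite-dimensional algebra $R$, we write down one
  morphism into the adjoint algebra that turns internal characters into ordinary
  characters of $R$. This alone shows that the irreducible internal characters
  are linearly independent. A dimension count then shows that the same morphism
  identifies class functions with symmetric linear forms on $R$, which reduces
  the rest to exhibiting one such form.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters of a finite group $\Gamma$ over an algebraically
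closed field $k$ are linearly independent, and they span the class functions
precisely when $k\Gamma$ is semisimple. Both facts are easily seen by regarding a
class function as a symmetric linear form on $k\Gamma$. The independence, and the
spanning in the semisimple case, come from the Artin--Wedderburn theorem. If
$k\Gamma$ is not semisimple, then $z = \sum_{g \in \Gamma} g$ has square zero.
Every character therefore vanishes at $z$, whereas the class function
``coefficient of the identity'' does not. Our purpose is to carry this argument
over to tensor categories.

For a pivotal finite tensor category $\C$ over $k$, Shimizu \cite{Shi-ch}
introduced the algebra $\CF(\C) = \Hom_\C(A, \unitobj)$ of class functions, where
$A = \int_{X \in \C} X \otimes X^*$ is the adjoint algebra, and the internal
character $\ch(X) \in \CF(\C)$ of an object $X$. Let $\Gr_k(\C)$ be the
Grothendieck ring of $\C$ with scalars extended to $k$. The main theorem of that
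paper \cite[Theorem 4.1, Corollary 4.2 and Theorem 5.9]{Shi-ch} says that
\begin{equation}
  \label{eq:main-1}
  \text{$\ch: \Gr_k(\C) \to \CF(\C)$ is a well-defined injective $k$-algebra map}
\end{equation}
and that, when $\C$ is unimodular,
\begin{equation}
  \label{eq:main-2}
  \text{$\ch$ is bijective} \iff \text{$\C$ is semisimple}.
\end{equation}
We prove these in arbitrary characteristic as Corollary~\ref{cor:main-1} and
Theorem~\ref{thm:main-2}.

The original proof of \eqref{eq:main-1} uses an equivalence between the Deligne
product $\C \boxtimes \C$ and a category of endofunctors, together with a
calculus of coends over subcategories. That of \eqref{eq:main-2} uses the
Frobenius structure of $A$ in the monoidal center \cite{Shi-uni}, the
classification of $A$-modules, integrals, a Maschke theorem and a Fourier
transform. The work closest to ours is Shimizu's later paper \cite{Shi-ends}. It
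treats exact module categories by means of the right adjoint of the action
functor and of the Nakayama and relative Serre functors of \cite{FSS}, and it
identifies class functions with symmetric linear forms \cite[\S\S6--7]{Shi-ends}
(see \cite{SW} for related results on the Hochschild complex). Combined with the
modified trace of Geer, Kujawa and Patureau-Mirand \cite{GKP}, that
identification gives a second route to \eqref{eq:main-2}.

Here we reach the identification directly, using only linear algebra and the
first properties of finite tensor categories. Write $\C$ as the category of
modules over an algebra $R$, and let $G$ and $J$ be the regular and the coregular
module. Dual bases of the vector space underlying $X$ define a morphism
$G \otimes J^* \to X \otimes X^*$, and these morphisms assemble into
\begin{equation*}
  c: G \otimes J^* \to A.
\end{equation*}
A morphism $G \otimes J^* \to \unitobj$ is the same thing as a linear form on $R$,
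and a two-line computation shows that $\ch(X) \circ c$ is the ordinary character
of $X$. The linear independence needs nothing more. Next, by comparing the
dimension of $G \otimes J^*$ with that of its projective cover as an $R$-bimodule,
we find that $c$ is the quotient by commutators. After this, the argument for
groups applies.

Three ingredients are borrowed, and each is proved below in full.
Lemma~\ref{lem:mult} is the formal computation of \cite[Theorem 3.10]{Shi-ch}.
Lemma~\ref{lem:proj} is a module-theoretic instance of Deligne's exactness
criterion \cite[Proposition 5.13]{Del}; compare also \cite{AR}.
Lemma~\ref{lem:trace} is the argument of \cite[\S4]{GKP}, cut down to a single
object. The contribution of this paper is the direct route through the explicit
morphism $c$.

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes the definitions and lists the standard facts that
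we use. In Section~\ref{sec:indep}, we construct $c$ and deduce the linear
independence. In Section~\ref{sec:class}, we determine all class functions and
complete the proof of \eqref{eq:main-1}. In Section~\ref{sec:unimo}, we prove
\eqref{eq:main-2} and describe the construction for Hopf algebras.

\section{Preliminaries}
\label{sec:prelim}

The field $k$ is algebraically closed, and all algebras and modules are
finite-dimensional over $k$. The linear dual of a vector space $V$ is denoted by
$V^\vee$. Composition is often written as juxtaposition.

\subsection{Finite tensor categories}

A {\em finite tensor category} is a rigid monoidal $k$-linear category $\C$, with
bilinear tensor product and $\End_\C(\unitobj) = k$, that is linearly equivalent
to the category of modules over an algebra. We suppress coherence isomorphisms,
so that $(X \otimes Y)^* = Y^* \otimes X^*$ and $\unitobj^* = \unitobj$. The
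following facts are found in \cite[\S\S4.2, 4.3 and 6.1]{EGNO}:
\begin{enumerate}
\item The functors $\otimes$ and $(-)^*$ are exact in each variable, and
  $\unitobj$ is simple.
\item If $Q$ is projective, then $Q \otimes X$ is projective for every $X$.
\item Projective objects are injective.
\item $\C$ is semisimple if and only if $\unitobj$ is projective.
\end{enumerate}
One calls $\C$ {\em unimodular} if the socle of the projective cover of
$\unitobj$ is isomorphic to $\unitobj$. This socle is the distinguished
invertible object \cite[Theorem 6.1]{ENO}, so the definition agrees with the one
used in \cite{Shi-ch}.

From now on, $\C$ is a finite tensor category with a pivotal structure, that is,
a monoidal isomorphism $j: \id_\C \to (-)^{**}$. Put
$\tev_X = \ev_{X^*}(j_X \otimes \id): X \otimes X^* \to \unitobj$. By rigidity,
\begin{equation*}
  \beta: \Hom_\C(X, Y) \to \Hom_\C(X \otimes Y^*, \unitobj),
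  \quad \beta(f) = \tev_Y (f \otimes \id_{Y^*})
\end{equation*}
is bijective. For $a: X' \to X$, $f: X \to Y$ and $b: Y \to Y'$, we have
\begin{gather}
  \label{eq:slide-ev}
  \beta(f) \, (a \otimes b^*) = \beta(b f a), \\
  \label{eq:slide-coev}
  (f \otimes \id_{X^*}) \, \coev_X = (\id_Y \otimes f^*) \, \coev_Y.
\end{gather}
Since $j$ is monoidal, $\tev_\unitobj = \id_\unitobj$ and
$\tev_{X \otimes Y} = \tev_X (\id_X \otimes \tev_Y \otimes \id_{X^*})$.

\subsection{Class functions and internal characters}

We recall the definitions from \cite[\S3]{Shi-ch}. The forgetful functor from the
monoidal center of $\C$ and its right adjoint give a comonad $\bar{Z}$ on $\C$,
namely
\begin{equation*}
  \bar{Z}(V) = \int_{X \in \C} X \otimes V \otimes X^*,
\end{equation*}
with universal dinatural transformation $\pi_{V;X}$ natural in $V$. The
{\em adjoint algebra} is $A = \bar{Z}(\unitobj)$, and we abbreviate
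$\pi_{\unitobj;X}$ to $\pi_X$. Thus $\pi_X: A \to X \otimes X^*$ is universal
among the families satisfying
$(f \otimes \id_{X^*}) \pi_X = (\id_Y \otimes f^*) \pi_Y$ for all $f: X \to Y$.
The comultiplication $\delta: A \to \bar{Z}(A)$ is defined by
\begin{equation}
  \label{eq:delta}
  (\id_X \otimes \pi_Y \otimes \id_{X^*}) \, \pi_{A;X} \, \delta = \pi_{X \otimes Y}.
\end{equation}
The space $\CF(\C) = \Hom_\C(A, \unitobj)$ is an algebra with product
$\phi \star \psi = \phi \, \bar{Z}(\psi) \, \delta$ and unit $\pi_\unitobj$. The
{\em internal character} of $X \in \C$ is
\begin{equation*}
  \ch(X) = \tev_X \, \pi_X \in \CF(\C).
\end{equation*}
Equivalently, it is the partial pivotal trace of the action $A \otimes X \to X$
that corresponds to $\pi_X$.

\begin{lemma}
  \label{lem:mult}
  $\ch(\unitobj)$ is the unit of $\CF(\C)$, and
  $\ch(X) \star \ch(Y) = \ch(X \otimes Y)$.
\end{lemma}
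\begin{proof}
  The first claim is clear. By the naturality of $\pi_{V;X}$ in $V$ and by
  \eqref{eq:delta},
  \begin{equation*}
    \ch(X) \star \ch(Y)
    = \tev_X (\id_X \otimes \tev_Y \pi_Y \otimes \id_{X^*}) \, \pi_{A;X} \, \delta
    = \tev_{X \otimes Y} \, \pi_{X \otimes Y}. \qedhere
  \end{equation*}
\end{proof}

\subsection{Ordinary characters}
\label{subsec:ordinary}

For an algebra $R$, let $\SLF(R)$ be the space of {\em symmetric linear forms},
that is, of $\tau \in R^\vee$ with $\tau(rs) = \tau(sr)$ for all $r, s \in R$. We
write $r_X$ for the action of $r \in R$ on a left $R$-module $X$. The
{\em ordinary character} $\chi_X(r) = \mathrm{Tr}(r_X)$ belongs to $\SLF(R)$, is
additive on short exact sequences, and vanishes on nilpotent elements.

Let $V_0, \dotsc, V_m$ represent the simple $R$-modules. Since
$R/\rad(R) \cong \prod_i \End_k(V_i)$, there is an element of $R$ that acts as an
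idempotent of rank one on a given $V_i$ and as zero on the others. Hence the
$\chi_{V_i}$ are linearly independent. If $R$ is semisimple, they span $\SLF(R)$,
because a symmetric linear form on a matrix algebra is a multiple of the trace.

\section{Linear independence of irreducible characters}
\label{sec:indep}

\subsection{From linear maps to morphisms}

We identify $\C$, as a linear category, with the category of left modules over an
algebra $R$. Every object then has an underlying vector space. No compatibility
is assumed between the tensor product $\otimes$ of $\C$ and the tensor product
$\otimes_k$ of vector spaces.

Let $G = R$ be the regular module, and let $J = R^\vee$ with the action
$(r \tau)(s) = \tau(s r)$. Each $r \in R$ gives endomorphisms $a_r$ of $G$ and
$b_r$ of $J$ in $\C$:
\begin{equation*}
  a_r(s) = s r, \qquad (b_r \tau)(s) = \tau(r s).
\end{equation*}
For $X, Y \in \C$, elements $x \in X$ and $\xi \in Y^\vee$ give morphisms in $\C$:
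\begin{equation*}
  \hat{x}: G \to X, \quad \hat{x}(r) = r x;
  \qquad
  \hat{\xi}: Y \to J, \quad \hat{\xi}(y)(r) = \xi(r y).
\end{equation*}

\begin{definition}
  Put $N = G \otimes J^*$. For a $k$-linear map $u: Y \to X$, written as
  $u(y) = \sum_i \xi_i(y) x_i$, we define the morphism
  \begin{equation*}
    \langle u \rangle = \sum_i \hat{x}_i \otimes (\hat{\xi}_i)^*: N \to X \otimes Y^*.
  \end{equation*}
\end{definition}

This depends only on $u$, since $\hat{x} \otimes (\hat{\xi})^*$ is bilinear in
$(x, \xi)$. For morphisms $f: X \to X'$ and $g: Y' \to Y$ in $\C$, we have
$\widehat{f(x)} = f \hat{x}$ and $\widehat{\xi g} = \hat{\xi} g$. For
$r, s \in R$, we have $\widehat{r x} = \hat{x} a_r$ and
$\widehat{\xi s_Y} = b_s \hat{\xi}$. Therefore
\begin{equation}
  \label{eq:bracket}
  (f \otimes g^*) \, \langle u \rangle = \langle f u g \rangle
  \quad \text{and} \quad
  \langle u \rangle \, (a_r \otimes b_s^*) = \langle r_X \, u \, s_Y \rangle.
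\end{equation}

\subsection{Comparison of the two characters}

For $f: X \to Y$ in $\C$, the first equation of \eqref{eq:bracket} gives
$(f \otimes \id) \langle \id_X \rangle = \langle f \rangle
= (\id \otimes f^*) \langle \id_Y \rangle$. So there is a unique morphism
\begin{equation*}
  c: N \to A \quad \text{such that} \quad \pi_X \, c = \langle \id_X \rangle
  \quad (X \in \C).
\end{equation*}
Using the bijections
$\Hom_\C(N, \unitobj) \cong \Hom_\C(G, J) \cong R^\vee$, we define a linear map
\begin{equation*}
  \sigma: \CF(\C) \to R^\vee,
  \quad \sigma(\phi) = f(1), \quad \text{where $\beta(f) = \phi \, c$}.
\end{equation*}

\begin{theorem}
  \label{thm:compare}
  $\sigma(\ch(X)) = \chi_X$ for every $X \in \C$.
\end{theorem}
\begin{proof}
  Let $\{x_i\}$ and $\{\xi_i\}$ be dual bases of $X$ and $X^\vee$. By
  \eqref{eq:slide-ev},
  \begin{equation*}
    \ch(X) \, c = \beta(\id_X) \, \langle \id_X \rangle
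    = \beta \Big( \sum_i \hat{\xi}_i \, \hat{x}_i \Big).
  \end{equation*}
  The morphism $\sum_i \hat{\xi}_i \hat{x}_i$ sends $1$ to the linear form
  $r \mapsto \sum_i \xi_i(r x_i) = \chi_X(r)$.
\end{proof}

In view of \S\ref{subsec:ordinary}, we obtain:

\begin{corollary}
  \label{cor:indep}
  The internal characters $\ch(V_0), \dotsc, \ch(V_m)$ of the simple objects are
  linearly independent.
\end{corollary}

\section{Class functions and symmetric linear forms}
\label{sec:class}

\subsection{The character map}

This section is devoted to the following theorem.

\begin{theorem}
  \label{thm:slf}
  The map $\sigma$ is injective, and its image is $\SLF(R)$.
\end{theorem}

Let us first see how it yields \eqref{eq:main-1}. By Theorem~\ref{thm:compare}
and the injectivity of $\sigma$, the internal character is additive on short
exact sequences, because the ordinary character is. Thus $[X] \mapsto \ch(X)$ is
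a well-defined linear map on $\Gr_k(\C)$. It is an algebra map by
Lemma~\ref{lem:mult} and injective by Corollary~\ref{cor:indep}. If $\C$ is
semisimple, then so is $R$, and the ordinary characters span $\SLF(R)$. Hence:

\begin{corollary}
  \label{cor:main-1}
  The map $\ch: \Gr_k(\C) \to \CF(\C)$ is a well-defined injective homomorphism
  of $k$-algebras. It is bijective if $\C$ is semisimple.
\end{corollary}

\subsection{A dimension count}

Put $B = R \otimes_k R^{\mathrm{op}}$, so that left $B$-modules are
$R$-bimodules. Examples are $R$ itself and $\Hom_k(Y, X)$ for $X, Y \in \C$, with
$(r \otimes s) u = r_X u s_Y$. We make $N$ a right $B$-module by letting
$r \otimes s$ act as $a_r \otimes b_s^*$. As $B$ acts by morphisms of $\C$, the
functor $N \otimes_B (-)$ takes values in $\C$. By \eqref{eq:bracket},
\begin{equation*}
  \mu_{X,Y}: N \otimes_B \Hom_k(Y, X) \to X \otimes Y^*,
  \quad n \otimes u \mapsto \langle u \rangle (n)
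\end{equation*}
is a well-defined morphism in $\C$, natural in $X$ and $Y$.

\begin{lemma}
  \label{lem:mu}
  $\mu_{X,Y}$ is an isomorphism.
\end{lemma}
\begin{proof}
  The $B$-module $\Hom_k(J, G)$ is free of rank one on the map
  $u_0: \tau \mapsto \tau(1) 1$, and $\langle u_0 \rangle = \id_N$. So $\mu_{G,J}$
  is an isomorphism. The source and the target of $\mu$ both turn a presentation
  $G^{\oplus l} \to G^{\oplus n} \to X \to 0$, and likewise a copresentation
  $0 \to Y \to J^{\oplus l'} \to J^{\oplus n'}$, into right exact sequences. The
  claim follows first for $(X, J)$ and then for $(X, Y)$.
\end{proof}

\begin{lemma}
  \label{lem:proj}
  The right $B$-module $N$ is projective.
\end{lemma}
\begin{proof}
  Let $Q \to N$ be its projective cover. The two numbers
  \begin{equation*}
    \dim_k \big( Q \otimes_B \Hom_k(Y, X) \big)
    \quad \text{and} \quad
    \dim_k (X \otimes Y^*)
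  \end{equation*}
  are additive on short exact sequences in each of $X$ and $Y$. Suppose that $X$
  and $Y$ are simple. Then $R$ acts on each of them as the full matrix algebra,
  so $S = \Hom_k(Y, X)$ is a simple $B$-module. Since the kernel of $Q \to N$
  lies in $Q \, \rad(B)$, we have
  $Q \otimes_B S \cong N \otimes_B S \cong X \otimes Y^*$ by Lemma~\ref{lem:mu}.
  The two numbers therefore agree for all $X$ and $Y$. For $(X, Y) = (G, J)$,
  this says that $\dim_k Q = \dim_k N$. Hence $Q \cong N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slf}}

Consider the $B$-linear maps $\alpha_X: R \to \End_k(X)$, $r \mapsto r_X$. Let
$u_X \in \End_k(X)$ be a family with $f u_X = u_Y f$ for all $f: X \to Y$ in
$\C$. Taking $f = \hat{x}$ shows that $u_X = \alpha_X(r)$ for all $X$, with the
unique element $r = u_G(1)$. In other words, the $\alpha_X$ identify $R$ with the
space of compatible families of elements of the $\End_k(X)$.

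This statement remains true after applying $M \otimes_B (-)$ when $M$ is a free
$B$-module of finite rank, and hence when $M$ is a direct summand of one. By
Lemma~\ref{lem:proj}, we may take $M = N$. By Lemma~\ref{lem:mu}, the morphisms
\begin{equation*}
  \mu_{X,X} \, (\id_N \otimes_B \alpha_X): N \otimes_B R \to X \otimes X^*
\end{equation*}
then identify $N \otimes_B R$ with the $R$-module of all families
$w_X \in X \otimes X^*$ satisfying
$(f \otimes \id)(w_X) = (\id \otimes f^*)(w_Y)$ for all $f: X \to Y$. That module
has the universal property of $A$. So we may take $A = N \otimes_B R$, with the
displayed morphisms as $\pi_X$. Since
$\pi_X(n \otimes 1) = \langle \id_X \rangle(n)$, we have $c(n) = n \otimes 1$.

Now $R$ is the quotient of $B$ by the left ideal generated by the elements
$r \otimes 1 - 1 \otimes r$. Consequently $c$ is surjective, and its kernel is the
sum of the images of
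\begin{equation*}
  \kappa_r = a_r \otimes \id_{J^*} - \id_G \otimes b_r^* \in \End_\C(N)
  \quad (r \in R).
\end{equation*}
The surjectivity of $c$ shows that $\sigma$ is injective. Let $\tau \in R^\vee$,
and let $f: G \to J$ be the morphism with $f(1) = \tau$. Then $\tau$ lies in the
image of $\sigma$ if and only if $\beta(f) \kappa_r = 0$ for all $r$. By
\eqref{eq:slide-ev}, $\beta(f) \kappa_r = \beta(f a_r - b_r f)$, and
$f a_r - b_r f$ sends $1$ to the form $s \mapsto \tau(s r) - \tau(r s)$. Thus the
condition is that $\tau$ be symmetric. \qed

\section{The unimodular case}
\label{sec:unimo}

\subsection{Semisimplicity}

It remains to prove \eqref{eq:main-2}.

\begin{theorem}
  \label{thm:main-2}
  If the pivotal finite tensor category $\C$ is unimodular, then the following
  conditions are equivalent:
  \begin{enumerate}
  \item $\C$ is semisimple.
  \item $\ch: \Gr_k(\C) \to \CF(\C)$ is bijective.
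  \item $\dim_k \Gr_k(\C) = \dim_k \CF(\C)$.
  \end{enumerate}
\end{theorem}

The next lemma supplies substitutes for the class function ``coefficient of the
identity'' and for the sum of all elements of a group.

\begin{lemma}
  \label{lem:trace}
  If $\C$ is unimodular and not semisimple, then there are $t \in \SLF(R)$ and
  $z \in R$ such that $z^2 = 0$ and $t(z) = 1$.
\end{lemma}
\begin{proof}
  Since $r \mapsto a_r$ is an anti-isomorphism $R \to \End_\C(G)$, we may replace
  $R$ with $\End_\C(G)$. Let $p: P \to \unitobj$ be the projective cover, and let
  $\iota: \unitobj \to P$ be the inclusion of the socle. Then
  $\Hom_\C(P, \unitobj) = k p$ and $\Hom_\C(\unitobj, P) = k \iota$. As $P$ is
  indecomposable, every $h \in \End_\C(P)$ is the sum of a scalar $\omega(h)$ and
  a nilpotent element. The nilpotent part acts as zero on these two lines, so
  \begin{equation}
    \label{eq:omega}
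    p h = \omega(h) \, p \quad \text{and} \quad h \iota = \omega(h) \, \iota.
  \end{equation}
  In particular, $\omega$ is linear. The object $G \otimes G^*$ is projective and
  injective. Hence there are $e: G \otimes G^* \to P$ and
  $d: P \to G \otimes G^*$ with $p e = \tev_G$ and $d \iota = \coev_G$. Define
  \begin{equation*}
    t(f) = \omega \big( e \, (f \otimes \id_{G^*}) \, d \big)
    \quad (f \in \End_\C(G)).
  \end{equation*}
  For $f, g \in \End_\C(G)$, put $h = e (f \otimes g^*) d$. By
  \eqref{eq:slide-ev}, \eqref{eq:slide-coev} and \eqref{eq:omega},
  \begin{equation*}
    p h = \tev_G (g f \otimes \id) \, d = t(g f) \, p
    \quad \text{and} \quad
    h \iota = e \, (f g \otimes \id) \, \coev_G = t(f g) \, \iota.
  \end{equation*}
  Thus $t(g f) = \omega(h) = t(f g)$, and $t$ is symmetric.

  Since $P$ is a direct summand of $G$, there are $i: P \to G$ and
  $q: G \to \unitobj$ with $q i = p$. Put $z = i \iota q$. We have $p \iota = 0$,
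  as otherwise $\unitobj$ would be a direct summand of $P$ and $\C$ would be
  semisimple. Hence $z^2 = 0$. Finally, consider
  $h' = e (i \otimes q^*): P = P \otimes \unitobj^* \to P$. By
  \eqref{eq:slide-ev} and \eqref{eq:slide-coev},
  \begin{equation*}
    p h' = q i = p
    \quad \text{and} \quad
    h' \iota = e \, (i \iota \otimes q^*) = e \, (z \otimes \id) \, \coev_G
    = t(z) \, \iota.
  \end{equation*}
  Therefore $t(z) = \omega(h') = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
  Corollary~\ref{cor:main-1} gives (1) $\Rightarrow$ (2) $\Leftrightarrow$ (3).
  Suppose that $\C$ is not semisimple, and take $t$ and $z$ as in
  Lemma~\ref{lem:trace}. Every ordinary character vanishes at $z$, so $t$ is not
  a linear combination of ordinary characters. By Theorems~\ref{thm:compare}
  and~\ref{thm:slf}, the class function $\sigma^{-1}(t)$ is not in the image of
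  $\ch$.
\end{proof}

\begin{remark}
  \label{rem:general}
  The ordinary characters span the symmetric linear forms that vanish on
  $\rad(R)$. Hence, whether or not $\C$ is unimodular, $\ch$ is bijective if and
  only if $\rad(R)$ is contained in the linear span of the commutators of $R$.
\end{remark}

\subsection{The case of Hopf algebras}

Let $\C$ be the category of modules over a Hopf algebra $H$ with antipode $S$ and
pivotal element $g$, and take $R = H$. Then $A$ is the adjoint representation,
$N$ is $H \otimes_k H$ with the action
$h (x \otimes y) = h_{(1)} x \otimes y S(h_{(2)})$, and $c$ is the multiplication
of $H$. The map $\sigma$ sends a class function $\phi$ to the form
$h \mapsto \phi(g^{-1} h)$. For a group algebra with $g = 1$, we recover the
identification used in the Introduction. For a Taft algebra, the radical is
spanned by commutators, so Remark~\ref{rem:general} recovers the observation of
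\cite{Shi-ch} that \eqref{eq:main-2} can fail without unimodularity.

\end{document}
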